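\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gluing projective spaces]{Gluing projective spaces, and rational curves\\ on compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq3$ we find a compact set $K\subseteq\PP^n$ of real dimension three, disjoint from a linear subspace of codimension two, such that some compact connected complex $n$-fold contains two disjoint copies of $\PP^n\setminus K$. This gives a connected sum along lines, of the kind introduced by Kato for threefolds, in all dimensions $n\geq3$. It also shows that Hartshorne's intersection conjecture does not extend to compact complex manifolds, already in codimension two. For $n\geq4$ we embed $\PP^n\setminus K$ in a compact connected complex $n$-fold which has a nonempty open set meeting no rational curve. Thus a compact complex manifold containing a rational curve with ample normal bundle need not be uniruled.
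\end{abstract}

\maketitle

\section*{Introduction}

A basic question about a compact complex manifold is how much of it can be read from the neighbourhood of one submanifold with ample normal bundle. For projective manifolds the answer is: a great deal. One rational curve with ample normal bundle forces rational curves through all finite sets \cite{KMM}, \cite[IV.3.9]{Kol}. The fundamental group of a positive dimensional submanifold with ample normal bundle has image of finite index \cite{NapRam}. Hartshorne \cite[III.4.5]{Har} conjectured that two such submanifolds meet whenever their dimensions add up to at least that of the ambient manifold (see \cite{Pet}). A holomorphic projective structure has a similar effect, with no algebraicity assumption. By a result of Pantilie \cite{Pan}, one rational curve with the normal bundle of a line makes the structure flat everywhere.

For general compact complex manifolds, the standard examples are the twistor spaces, Kato's threefolds of class~L \cite{Kat-82}, \cite{Kat-85}, and the Schottky quotients of domains in $\PP^{2m+1}$ \cite{Nor}, \cite{Lar}. Kato's connected sum and the Schottky construction depend on the fact that the exterior of a tube around $\PP^m\subseteq\PP^{2m+1}$ is another such tube. They produce linear subspaces of less than half the ambient dimension, and there are no Schottky groups in even dimensions \cite{Can}. As for rational curves, it has been stated that the theorem of \cite{KMM} remains valid for all compact complex manifolds \cite[\S2.2]{Ver}.

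In this paper we show that none of the three properties above survives, even for manifolds which contain all of $\PP^n$ except a set $K$ of real dimension three. We first glue two projective spaces along such a set (Theorem \ref{thm:double}). The result is a neck which connects any two manifolds along lines, in any dimension $n\geq3$ (Corollary \ref{cor:sum}). We then construct, for $n\geq4$, a compact manifold which contains $\PP^n\setminus K$ and, also, an open set free of rational curves (Theorem \ref{thm:curves}). Among the applications are a compact $n$-fold with two disjoint copies of $\PP^{n-2}$, each having normal bundle $2\ol(1)$, and compact $n$-folds which contain such a $\PP^{n-2}$ and have any prescribed finitely presented fundamental group.

Several ingredients are known. The domain in Proposition \ref{prop:domain} is of the kind studied in \cite{GuiWie} and \cite{KLP}. The set $K$ is the singular Levi-flat of a Halphen foliation of the plane \cite{Gui}, \cite{AlkReb}. The threefold in Proposition \ref{prop:threefold} is built by Kato's method \cite{Kat-77}, and threefolds of this type were associated with polynomial automorphisms of $\C^3$ in \cite{OelRen}. The surgery along tori in the proof of Theorem \ref{thm:curves} is related to those of \cite{Kat-82} and \cite{Tsu}.

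\section{Manifolds of class L and two auxiliary quotients}

Manifolds and maps are complex analytic unless otherwise stated, and manifolds are connected. By a rational curve we mean a nonconstant map from $\PP^1$. The following terminology is due to Kato \cite{Kat-85}, for $n=3$.

\begin{defn}
A compact manifold of dimension $n$ is \emph{of class L} if it has an open subset biholomorphic to a neighbourhood of a line in $\PP^n$. The curve corresponding to that line is called a \emph{standard line}.
\end{defn}

We denote by $\Hm^d$ the $d$-dimensional Hausdorff measure. We shall use the following standard general position facts, which are consequences of Fubini's theorem for Hausdorff measures (Eilenberg's inequality).

\begin{lem} \label{lem:thin}
Let $M$ be a manifold of dimension $n$, and let $A\subseteq M$ satisfy $\Hm^{2n-2}(A)=0$.

{\rm (i)} If $A$ is closed then $M\setminus A$ is connected and $\pi_1(M\setminus A)=\pi_1(M)$.

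{\rm (ii)} If $M=\PP^n$ then almost every line misses $A$.
\end{lem}

Let $n\geq3$. Consider the pairs $(p,w)$, where $p(z)=p_2z^2+p_1z+p_0$ is viewed as a binary quadratic form and $w\in\C^{n-2}$. They contain the cone over the smooth quadric
\[
Q=\bigl\{\,[p,w]\ \big|\ p_1^2-4p_0p_2=w_1^2+\dots+w_{n-2}^2\,\bigr\},\qquad \dim Q=n-1 .
\]
An element $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of ${\rm SL}(2,\R)$ acts on $t\in\PP^1$ by the M\"obius transformation, on $w$ trivially, and on $p$ by
\begin{equation} \label{e:action}
(\gamma p)(\gamma t)=j^{-2}\,p(t),\qquad j=ct+d .
\end{equation}
This gives an action of ${\rm PSL}(2,\R)$ on $X=\PP^1\times Q$. Let $\Theta$ be the set of points $(t,[p,w])\in X$ which satisfy at least one of the following conditions:
\begin{itemize}
\item[(a)] $w=0$ and $p$ has a double root in $\R\PP^1$;
\item[(b)] $t\in\R\PP^1$ and $t$ is a root of $p$ (we allow $p=0$).
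\end{itemize}
Then $\Theta$ is compact and invariant. Its two parts have real dimensions $3$ and $2n-3$. Hence $\Omega=X\setminus\Theta$ is connected and simply connected, by Lemma \ref{lem:thin}.

We give a direct proof of the next statement, using the convexity argument of Kempf and Ness \cite{KemNes}.

\begin{prop} \label{prop:domain}
The action of ${\rm PSL}(2,\R)$ on $\Omega$ is proper and cocompact.
\end{prop}

\begin{proof}
Represent $x\in X$ by nonzero vectors $\tau\in\C^2$ and $v=(p,w)$. Using ${\rm SU}(2)$-invariant Hermitian norms, put
\[
F_x(g)=\log\frac{\|g\tau\|}{\|\tau\|}+\log\frac{\|gv\|}{\|v\|} .
\]
This is a real analytic function on the hyperbolic plane ${\rm SO}(2)\backslash{\rm SL}(2,\R)$. The geodesics are the curves $s\mapsto e^{s\alpha}g$, where $\alpha$ is a real symmetric matrix with eigenvalues $\pm1$. As $\alpha$ acts by self-adjoint operators, $F_x$ is convex along them.

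The slope at $+\infty$ of $s\mapsto F_x(e^{s\alpha})$ is the sum of the largest weights of $\alpha$ which occur in $\tau$ and in $v$. These belong to $\{\pm1\}$ and $\{0,\pm2\}$, respectively, so the slope is never zero. Let $\xi\in\R\PP^1$ be the negative eigenline of $\alpha$. The slope is negative exactly in two cases: when $w=0$ and $\xi$ is a double root of $p$, and when $t=\xi$ is a root of $p$. Therefore $x\in\Omega$ if and only if the slope is positive for every $\alpha$.

An inequality $F_x(e^{s\alpha})>0$, with $s>0$, is open in $(x,\alpha)$ and, by convexity, persists when $s$ increases. Hence, for $x$ in a compact subset of $\Omega$, the function $F_x$ attains its minimum in a fixed ball. The minimum point is unique, as otherwise $F_x$ would be constant on a segment and hence on a whole geodesic.

Let $Z$ be the set of those $x\in X$ for which $F_x\geq0$. It is compact, and it lies in $\Omega$ because none of the corresponding slopes is negative. By the previous paragraph, every compact subset of $\Omega$ is contained in $C\cdot Z$ for some compact $C\subseteq{\rm SL}(2,\R)$, and $gZ$ meets $Z$ only if $g\in{\rm SO}(2)$. Both assertions follow.
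\end{proof}

The second quotient comes from the dynamics of a polynomial automorphism.

\begin{prop} \label{prop:threefold}
There exist an automorphism $f$ of $\C^3$, an $f$-invariant domain $U\subseteq\C^3$, a compact threefold $S$ with a hypersurface $D$, and a plurisubharmonic function $G\geq0$ on $\C^3$ such that:

{\rm (i)} $U$ is an infinite cyclic covering space of $S\setminus D$, with group generated by $f$.

{\rm (ii)} $f$ has an attracting fixed point, whose basin $\mathcal{B}$ can be identified with $\C^3$ so that $f$ becomes the multiplication by some $\lambda\in(0,1)$. The set $A=\mathcal{B}\setminus U$ contains the fixed point, and $\Hm^3(A)=0$.

{\rm (iii)} $G=0$ on $\mathcal{B}$, and $G>0$ on a nonempty open subset of $U$.
\end{prop}

\begin{proof}
For $0<\ep<1$ consider the automorphism
\[
h(x,y,z)=\bigl(\ep z-(\ep y-x^2)^2,\ x,\ \ep y-x^2\bigr),
\]
whose inverse is $(x,y,z)\mapsto\bigl(y,(z+y^2)/\ep,(x+z^2)/\ep\bigr)$. Use homogeneous coordinates $[x:y:z:v]$ on $\PP^3$. Then $h$ extends to a self-map of $\PP^3\setminus I$, where $I=\{x=v=0\}$, and this extension sends all points at infinity to $o=[1:0:0:0]$. The inverse extends to a self-map of $\PP^3\setminus\{o\}$.

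Put $V_c=\{\max(|y|,|z|)<c\max(|x|,|v|)\}$. On $\PP^3\setminus I$ the map $h$ depends holomorphically on $\ep$, and for $\ep=0$ it becomes $[-x^4:xv^3:-x^2v^2:v^4]$. The image of this last map is a curve in $\overline{V}_1$. So $h(\overline{V}_3)\subseteq V_2$ for small $\ep$, and $\mathcal{A}=\bigcap_{k\geq0}h^k(\overline{V}_2)$ is a compact set with $h(\mathcal{A})=\mathcal{A}$.

We claim that $\Hm^3(\mathcal{A})=0$ if $\ep$ is small enough. Near $\overline{V}_3$ the differential of $h$ is within $O(\ep)$ of a bounded linear map of complex rank at most one, and the second derivatives of $h$ are bounded. So the image of a ball of radius $\rho\leq\ep$, centred on $\mathcal{A}$, lies within $O(\ep\rho)$ of a disc of radius $O(\rho)$. Its intersection with $\mathcal{A}$ is therefore covered by $C\ep^{-2}$ balls of radius $\ep\rho$ centred on $\mathcal{A}$, with $C$ independent of $\ep$ and $\rho$. By iteration, $\mathcal{A}$ is covered by $O\bigl((C\ep^{-2})^k\bigr)$ balls of radius $\ep^{k+1}$, as $k\to\infty$. The claim follows once $C\ep<1$. We fix such an $\ep$ and put $f=h^3$.

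Let $Y$ be a resolution of the closure of the graph of $f$ in $\PP^3\times\PP^3$, which is an isomorphism over the smooth locus, and let $q_1,q_2:Y\to\PP^3$ be the projections. Then $q_1$ has an inverse $\sigma$ over $\PP^3\setminus I$, the map $q_2$ is an isomorphism over $\PP^3\setminus\{o\}$, and $\sigma(\overline{V}_3)\subseteq q_2^{-1}(V_2)$. In $q_2^{-1}(V_3)\setminus\sigma(\overline{V}_2)$, identify $q_2^{-1}(a)$ with $\sigma(a)$, for all $a\in V_3\setminus\overline{V}_2$. This glues the outer collar to the inner one and gives a compact threefold $S$. The hypersurface of $Y$ lying over the plane at infinity is the same for both projections, so it descends to a hypersurface $D\subseteq S$.

Let
\[
U=\bigcup_{k\geq0}f^{-k}(V_2\cap\C^3)\setminus\mathcal{A} ,
\]
which is connected by Lemma \ref{lem:thin}. It is the union of the orbits which meet $\C^3\cap\bigl(V_3\setminus f(\overline{V}_2)\bigr)$. Each of these orbits meets that set either in one point, or in two points $a$, $f(a)$ with $a\in V_3\setminus\overline{V}_2$. This proves (i).

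The origin is fixed by $h$, with differential $(x,y,z)\mapsto(\ep z,x,\ep y)$. So the differential of $f$ there is the multiplication by $\lambda=\ep^2$. By the classical linearisation theorem (see \cite[Theorem 9.1]{RosRud}), $\lim\lambda^{-k}f^k$ is an isomorphism $\mathcal{B}\to\C^3$ which conjugates $f$ to $\lambda$. As $0\in V_2$, we have $0\in\mathcal{A}$ and $\mathcal{B}\setminus U=\mathcal{B}\cap\mathcal{A}$. This proves (ii).

Finally, choose $c\geq0$ such that $\log^+\|h(a)\|\leq4\log^+\|a\|+3c$ on $\C^3$. The functions $4^{-k}\bigl(\log^+\|h^k\|+c\bigr)$ decrease to a plurisubharmonic function $G\geq0$, the usual Green function, which vanishes on $\mathcal{B}$. The open set $\{|x|>10\max(1,|y|,|z|)\}\subseteq V_2$ is mapped into itself by $h$, and on it the first component of $h$ has modulus at least $|x|^4/2$. Hence $G\geq\log(|x|/2)>0$ there. Removing $\mathcal{A}$ from this open set, we obtain (iii).
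\end{proof}

\section{The main results on gluing and on rational curves}

Let $B=\{z_0=z_1=0\}\subseteq\PP^n$, a linear subspace of codimension two.

\begin{thm} \label{thm:double}
For every $n\geq3$ there exist:

{\rm (i)} a compact set $K\subseteq\PP^n\setminus B$ of Hausdorff dimension three;

{\rm (ii)} a compact simply connected manifold $N$ of dimension $n$, with two disjoint open subsets each of which is biholomorphic to $\PP^n\setminus K$.
\end{thm}

\begin{proof}
Let $H$ be the upper half-plane and let $\Gamma\subseteq{\rm PSL}(2,\R)$ be the cocompact triangle group of type $(4,4,4)$. We may choose the quotient map $s:H\to\PP^1$ so that its critical values are the three cube roots of unity. We call the critical points \emph{elliptic}; the local degree of $s$ at each of them is four.

By Proposition \ref{prop:domain}, $\Omega/\Gamma$ is a compact complex space. It has two disjoint open parts, given by $t\in H$ and $\bar t\in H$. We shall modify each of them so that it contains $\PP^n\setminus K$.

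\emph{Step 1: an affine bundle.} Let $X_+=(H\times Q)/\Gamma$, which is compact. Let $\Lambda\subseteq X_+$ be the compact set, of real dimension three, given by condition (a). Then $X_+\setminus\Lambda$ is the part of $\Omega/\Gamma$ where $t\in H$. Let $R\subseteq X$ be the hypersurface $p(t)=0$. It defines a compact hypersurface $R_+\subseteq X_+$ disjoint from $\Lambda$. Put $E=X_+\setminus R_+$.

The functions
\[
t,\qquad y=p'(t)/p(t),\qquad x=w/p(t)
\]
identify $(H\times Q)\setminus R$ with $H\times\C\times\C^{n-2}$. Indeed, if we normalise $p(t)=1$, the equation of $Q$ gives $4p_2=y^2-\sum x_i^2$. By \eqref{e:action},
\begin{equation} \label{e:affine}
\gamma\cdot(t,y,x)=(\gamma t,\ j^2y-2cj,\ j^2x).
\end{equation}

\emph{Step 2: a map to the projective space.} Write $s=s_1/s_0$, where $s_0,s_1$ are holomorphic on $H$ and have no common zeros. Then $s_i(\gamma t)=m\,s_i(t)$, for a nowhere zero holomorphic factor $m=m_\gamma(t)$. Put
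\[
W=s_0s_1'-s_1s_0',\qquad P=s_1^3-s_0^3,\qquad \varphi=\frac{P}{W},\qquad \eta=\frac{W'}{W}-\frac{2P'}{3P} .
\]
The zeros of $W$ and of $P$ are exactly the elliptic points, with orders three and four, respectively. So $\varphi$ is holomorphic, with simple zeros at the elliptic points and no other zeros, and $\varphi\eta$ is holomorphic as well. From $W(\gamma t)=m^2j^2W(t)$ and $P(\gamma t)=m^3P(t)$ we obtain
\begin{equation} \label{e:forms}
\varphi(\gamma t)=mj^{-2}\varphi(t),\qquad \eta(\gamma t)=j^2\eta(t)+2cj .
\end{equation}
By \eqref{e:affine} and \eqref{e:forms}, $\gamma$ multiplies all the homogeneous coordinates of
\[
\psi(t,y,x)=\bigl[\,s_0:s_1:\varphi\,(y+\eta):\varphi\,x\,\bigr]
\]
by $m$. Thus $\psi$ defines a map $E\to\PP^n\setminus B$.

For $\zeta^3=1$ let $L_\zeta$ be the hyperplane $z_1=\zeta z_0$. Away from the elliptic points $s$ is a covering with group $\Gamma$, and $\varphi\neq0$. Hence $\psi$ maps the part $s^3\neq1$ of $E$ isomorphically onto $\PP^n\setminus\bigcup L_\zeta$.

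Near an elliptic point $t_0$, with $s(t_0)=\zeta$, choose a coordinate $u$ such that $s-\zeta=u^4$. Let $y_0$ be the value of $\varphi\eta/s_0$ at $t_0$, and put
\[
\tilde y=\frac{\varphi\,(y+\eta)/s_0-y_0}{u},\qquad \tilde x=\frac{\varphi\,x}{u\,s_0} .
\]
As $\varphi/(us_0)$ is a unit, $(u,\tilde y,\tilde x)$ are coordinates on the product of a disc around $t_0$ with the whole of $\C^{n-1}$. In the affine chart $z_0=1$ we have
\begin{equation} \label{e:chart}
\psi=(\zeta+u^4,\ y_0+u\tilde y,\ u\tilde x).
\end{equation}
Since $\psi$ is invariant, the stabiliser of $t_0$ is generated by
\[
(u,\tilde y,\tilde x)\longmapsto({\rm i}u,-{\rm i}\tilde y,-{\rm i}\tilde x).
\]
Modulo this action, \eqref{e:chart} is the first standard chart of the weighted blow-up of the point $(\zeta,y_0,0)$, with weights $(4,1,\ldots,1)$. That chart is the complement of the strict transform of $L_\zeta$.

Consequently, if $\widehat{\PP}\to\PP^n$ is the weighted blow-up of these three points, then $E$ is the complement in $\widehat{\PP}$ of the strict transforms of the three hyperplanes, and $\psi$ is the restriction of the blow-down.

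Define $K=\psi(\Lambda)$. It satisfies (i). As $\Lambda$ meets every fibre of $s$, the set $K$ contains the three centres. Hence $\PP^n\setminus K$ is an open subset of $\widehat{\PP}\setminus\Lambda$.

\emph{Step 3: the gluing.} We now have two compactifications of $E$, namely $X_+$ and $\widehat{\PP}$, and we exchange one for the other. That is, we glue $(\Omega/\Gamma)\setminus R_+$ to $\widehat{\PP}\setminus\Lambda$ along their common open subset $E\setminus\Lambda$.

A sequence in $E\setminus\Lambda$ which converges to a point of $\widehat{\PP}\setminus E$ accumulates on $R_+$, and so has no limit in $(\Omega/\Gamma)\setminus R_+$. Hence the glued space is Hausdorff. It is also compact: if $E'$ is a relatively compact open neighbourhood of $\Lambda$ in $E$, then it is the union of the compact sets $\widehat{\PP}\setminus E'$ and $(\Omega/\Gamma)\setminus(X_+\setminus\overline{E'})$.

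Complex conjugation of $t$, $p$ and $w$ preserves $\Omega$ and $R$, commutes with $\Gamma$, and interchanges the two half-planes. So we can perform the conjugate operation on the part where $\bar t\in H$. The complex conjugate of $\PP^n\setminus K$ is $\PP^n\setminus\overline{K}$, where the bar denotes conjugation of the coordinates. We check that $\overline{K}=K$.

The triangle group is normalised by the reflections in the sides of its triangle. We may place the triangle, which is equilateral, so that the imaginary axis is its axis of symmetry through the vertex where $s=1$. Then $\kappa(t)=-\bar t$ normalises $\Gamma$, and $s\circ\kappa=\bar s$. Where $s$ is finite, $\psi$ can be computed with $s_0=1$ and $s_1=s$, because rescaling $(s_0,s_1)$ rescales $\varphi$ by the same factor and leaves $\eta$ unchanged. With this choice $\varphi\circ\kappa=-\bar\varphi$ and $\eta\circ\kappa=-\bar\eta$, so $\psi(\kappa t,-\bar y,-\bar x)=\overline{\psi(t,y,x)}$. The set $\Lambda$ is given by $x=0$ and $y=2/(t-\xi)$, with $\xi\in\R\PP^1$, and it is preserved by $(t,y,x)\mapsto(\kappa t,-\bar y,-\bar x)$. Hence $\overline{K}=K$.

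We have obtained an irreducible compact complex space which contains two disjoint copies of $\PP^n\setminus K$. Let $N$ be a resolution of its singularities which is an isomorphism over the smooth locus \cite{BieMil}.

\emph{Step 4: the fundamental group.} An element of $\Gamma\setminus\{1\}$ which fixes a point of $\Omega$ has finite order, so at that point $t$ is not real. By Step~2, such points are isolated in $\Omega\setminus R$. Let $\Omega^\circ$ be their complement in $\Omega\setminus R$. Then $\Omega^\circ/\Gamma$ is the complement of a proper analytic subset of $N$, so $\pi_1(\Omega^\circ/\Gamma)\to\pi_1(N)$ is surjective.

As $\Omega$ is simply connected, $\pi_1(\Omega^\circ)$ is normally generated by small loops around the components of $R\cap\Omega$. We may choose these loops so that they project into the two copies of $\PP^n\setminus K$, which are simply connected by Lemma \ref{lem:thin}. Thus the surjection factors through $\Gamma$.

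Now, the part of $\Omega^\circ$ where $t\in H$ is not elliptic is connected and $\Gamma$-invariant. So every element of $\Gamma$ is represented by a loop in its quotient. That quotient lies in the first copy of $\PP^n\setminus K$, and therefore $\pi_1(N)$ is trivial.
\end{proof}

\begin{cor} \label{cor:sum}
Let $M_1$ and $M_2$ be manifolds of class L, of dimension $n\geq3$.

{\rm (i)} By replacing an arbitrarily small tube around a standard line of $M_1$, we can obtain a compact manifold with the same fundamental group which contains $\PP^n\setminus K$ as an open subset.

{\rm (ii)} There exists a manifold of class L, with fundamental group $\pi_1(M_1)*\pi_1(M_2)$, which contains disjoint copies of $M_1$ and $M_2$, each with an arbitrarily small tube around a standard line removed.
\end{cor}

\begin{proof}
Let $r=\|(z_2,\ldots,z_n)\|/\|(z_0,z_1)\|$. Then $\{r=0\}$ is a line, $\{r=\infty\}=B$, and $K\subseteq\{r<c\}$ for some $c>0$. By rescaling $z_2,\ldots,z_n$, we may identify an arbitrarily small neighbourhood of the standard line of $M_1$ with $\{r<4c\}$.

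Remove $\{r\leq2c\}$ from $M_1$, and remove $\{r\geq3c\}$ from the first copy of $\PP^n\setminus K$ in $N$. Then glue the two remaining manifolds along $\{2c<r<3c\}$. The second copy of $\PP^n\setminus K$ is untouched. For (ii), attach $M_2$ to the second copy in the same way; the result is of class L because the shell $\{2c<r<3c\}$ contains lines.

The two tubes are simply connected. So is the shell, which retracts onto an $S^{2n-3}$-bundle over $\PP^1$. Van Kampen's theorem gives the fundamental groups.
\end{proof}

We come to the second main result.

\begin{thm} \label{thm:curves}
For every $n\geq4$ there exists a compact manifold $M$ of dimension $n$ such that:

{\rm (i)} $M$ has an open subset biholomorphic to $\PP^n\setminus K$; in particular, it contains a smooth rational curve with normal bundle $(n-1)\ol(1)$.

{\rm (ii)} $M$ has a nonempty open subset which meets no rational curve.
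\end{thm}

\begin{proof}
We use the notations of Proposition \ref{prop:threefold} and put $k=n-3\geq1$. First we pass to a torus bundle over $S$, in which no rational curve can cross the hypersurface lying over $D$. Then we create a standard line, by changing this bundle only over the basin.

\emph{Step 1: a torus bundle.} Remove the zero section from the line bundle $\ol_S(D)$ and divide by $e^{2\pi\Z}$. Let $M_0$ be the fibre product over $S$ of $k$ copies of the resulting elliptic bundle, and let $D_0\subseteq M_0$ be the preimage of $D$.

Over $S\setminus D$ the canonical section trivialises $\ol_S(D)$. Write the corresponding fibre coordinates as $e^{\omega_l}$, with $\omega_l\in\C/(2\pi\Z+2\pi{\rm i}\Z)$, and put $u_l=e^{{\rm i}\omega_l}$, for $l=1,\ldots,k$. Then
\[
M_0\setminus D_0=\bigl(U\times(\C^*)^k\bigr)/\Pi ,
\]
where $\Pi\cong\Z^{k+1}$ is generated by $f$ and by the multiplications of each $u_l$ by $e^{2\pi}$.

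Near a point of $D_0$, the function $e^{\omega_1}$ is a unit divided by a local equation of $D_0$. Hence this covering has the following property:
\begin{itemize}
\item[$(*)$] If a holomorphic disc meets $D_0$ only at its centre, with multiplicity $\mu\geq1$, then the monodromy along a small positive loop around the centre multiplies $u_1$ by $e^{2\pi\mu}$.
\end{itemize}

\emph{Step 2: a surgery over the basin.} Identify $\mathcal{B}$ with $\C^3$ so that $f=\lambda$. The set $A$ is closed and invariant under $\lambda^{\pm1}$. So the image of $A\setminus\{0\}$ in $\PP^2$ is compact, and it has measure zero. Choose linear coordinates on $\mathcal{B}$ such that this image misses three small disjoint balls around the coordinate points of $\PP^2$.

The torus $\mathbb{T}=(\C^*)^3\times(\C^*)^k$ projects onto the torus of $\PP^2$, with kernel $\mathbb{S}=\C^*\times(\C^*)^k$. The toric manifold $T_0=(\C^3\setminus\{0\})\times(\C^*)^k$ is a principal $\mathbb{S}$-bundle over $\PP^2$, on which $\Pi$ acts as a cocompact lattice of $\mathbb{S}$. If $A'=(A\setminus\{0\})\times(\C^*)^k$ then $(T_0\setminus A')/\Pi$ is an open subset of $M_0\setminus D_0$.

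Let $\varpi:\Z^n\to\Z^2$ be the induced surjection between the lattices of one-parameter subgroups. We may assume that it sends the three rays $e_1,e_2,e_3$ of the fan of $T_0$ to $(1,0)$, $(0,1)$, $(-1,-1)$. Choose distinct positive integers $b_1=1$, $b_2=2$, $b_3,\ldots,b_n$ whose sum is prime to $n$. Any two surjections $\Z^n\to\Z^2$ differ by an automorphism of $\Z^n$, so there is a basis $v_1,\ldots,v_n$ of $\Z^n$ with $\varpi(v_i)=(1,b_i)$. Put $v_0=-(v_1+\dots+v_n)$. The $n+4$ vectors
\[
\varpi(e_1),\ \varpi(e_2),\ \varpi(e_3),\ \varpi(v_0),\ldots,\varpi(v_n)
\]
are primitive and distinct.

Take a smooth complete fan in $\Z^2$ whose rays include these vectors. It defines a toric surface $\Sigma$, with a map $\Sigma\to\PP^2$ which is an isomorphism away from the three coordinate points. Lift the primitive generators of its rays to $\Z^n$, using $e_i$ and $v_i$ for those listed above and any lifts for the others, and lift the cones accordingly. The lifted fan defines a toric manifold $T$. On each affine toric chart, $T\to\Sigma$ is the projection $\C^2\times\mathbb{S}\to\C^2$. Thus $T$ is a principal $\mathbb{S}$-bundle over $\Sigma$, and it coincides with $T_0$ over the complement of the three points.

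So $T_0/\Pi$ and $T/\Pi$ are proper over $\PP^2$, and they agree away from the three points. The parts of $T_0/\Pi$ over the three balls are open subsets of $M_0$. We replace them by the corresponding parts of $T/\Pi$. The result is a compact manifold $M_1$, which contains $(T\setminus A')/\Pi$ as an open subset.

\emph{Step 3: a standard line.} The vectors $v_0,\ldots,v_n$ are the rays of the fan of a projective space $\PP^n$. Hence $T$ contains the complement in this $\PP^n$ of the coordinate subspaces of codimension two. As $\Hm^{2n-3}(A')=0$, Lemma \ref{lem:thin} shows that almost every line $\ell\subseteq\PP^n$ lies in $T\setminus A'$.

Let $g\in\Pi\setminus\{1\}$. It acts on $\PP^n$ by a diagonal matrix ${\rm diag}(g_0,\ldots,g_n)$. As $\varpi(v_i)$ is primitive, the one-parameter subgroup defined by $v_i$ meets $\mathbb{S}$ trivially, so it does not contain $g$. This means that no $n$ of the entries $g_i$ are equal. Hence, after renumbering, $g_0\neq g_1$ and $g_2\neq g_3$. The line through $[1:1:0:\cdots:0]$ and $[0:0:1:1:0:\cdots:0]$ is then disjoint from its image under $g$, and so the same holds for all lines in a Zariski open set.

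Since $\Pi$ is countable, there is a line $\ell\subseteq T\setminus A'$ disjoint from all its translates by $\Pi\setminus\{1\}$. The action is properly discontinuous, so a neighbourhood of $\ell$ embeds in $M_1$. Let $M$ be obtained by applying Corollary \ref{cor:sum}(i) to this standard line. Then $M$ satisfies (i).

\emph{Step 4: the rational curves of $M$.} Nothing has been changed near $D_0$, which we now regard as a hypersurface of $M$. The surgery in Step~2 was $\Pi$-equivariant. The covering is trivial over the tube used in Step~3, so it extends trivially over the piece inserted there. We thus have a covering $\widetilde{M}\to M\setminus D_0$, with group $\Pi$, which still satisfies $(*)$.

All the changes were made inside the open set lying over $\mathcal{B}$, where $G=0$. So $G$ extends by zero to a plurisubharmonic function on $\widetilde{M}$, and the set where it is positive is contained in the unchanged part of $U\times(\C^*)^k$. Let $O\subseteq M$ be the image of a nonempty open subset of $\widetilde{M}$ on which $G>0$.

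Suppose that the image of $c:\PP^1\to M$ meets $O$. Then $c^{-1}(D_0)$ is finite. The sum of the small positive loops around its points is homologous to zero in $\PP^1\setminus c^{-1}(D_0)$. By $(*)$, the sum of the intersection multiplicities is zero, and so $c^{-1}(D_0)$ is empty.

Therefore $c$ lifts to a map $\tilde c:\PP^1\to\widetilde{M}$ through a point where $G>0$. By the maximum principle, $G\circ\tilde c$ is a positive constant. Hence $\tilde c$ takes values in $\C^3\times(\C^*)^k$, and it is constant. This proves (ii).
\end{proof}

\begin{rem}
1) Theorem \ref{thm:curves} disproves the general statement in \cite[\S2.2]{Ver}, that a compact complex manifold containing a rational curve with ample normal bundle has such curves through any finite set. The twistor spaces, to which that statement is applied there, are covered by such curves and are not among our examples.

2) A compact surface containing a smooth rational curve with ample normal bundle is rational \cite{BHPV}, so Theorem \ref{thm:curves} has no analogue for $n=2$. We do not know whether it holds for $n=3$.
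\end{rem}

\section{Applications}

We begin with the intersection problem. Hartshorne's conjecture concerns projective manifolds; the following shows that its analogue for compact complex manifolds fails whenever neither submanifold is a hypersurface.

\begin{cor} \label{cor:Hartshorne}
Let $n\geq4$ and $1\leq a,b\leq n-2$. There exists a compact simply connected manifold of dimension $n$ which contains disjoint copies of $\PP^a$ and $\PP^b$, each having a neighbourhood biholomorphic to a neighbourhood of a linear subspace of $\PP^n$. In particular, their normal bundles are $(n-a)\ol(1)$ and $(n-b)\ol(1)$.
\end{cor}

\begin{proof}
Take linear subspaces of the two copies of $B$ in the manifold $N$ of Theorem \ref{thm:double}.
\end{proof}

Next, we show that such a subspace puts no restriction on the fundamental group.

\begin{cor} \label{cor:group}
For every $n\geq3$, every finitely presented group is the fundamental group of a compact manifold of dimension $n$ which contains $\PP^n\setminus K$ as an open subset.
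\end{cor}

\begin{proof}
By Corollary \ref{cor:sum}(i), it suffices to find a manifold of class L and dimension $n$ with the given group.

Panov and Petrunin \cite{PanPet} realise every finitely presented group as the fundamental group of a resolution $Z$ of the twistor space of a compact oriented hyperbolic four-orbifold. Near a smooth point the orbifold is conformally equivalent to an open subset of $S^4$, whose twistor space is $\PP^3$. So $Z$ is of class L. This settles the case $n=3$.

Any neighbourhood of a line in $\PP^3$ contains a twisted cubic: take one which misses a complementary line, and rescale. Let $Z'$ be the blow-up of $Z$ at four points of such a cubic. The cubic meets the plane through any three of these points transversally, and only at them. So its strict transform misses the strict transforms of the four planes. In the blow-up of $\PP^3$, the standard Cremona transformation is an open embedding on the complement of those four strict transforms, and it sends the exceptional divisors to the coordinate planes. The cubic meets each exceptional divisor once, so it becomes a standard line of $Z'$. Moreover, if $E_1\subseteq Z'$ is one of the exceptional divisors then $\ol(E_1)$ restricts to $\ol(1)$ on a neighbourhood of this line.

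For $n\geq4$, the total space of $(n-3)\ol(1)$ over $\PP^3$ is $\PP^n\setminus\PP^{n-4}$. Hence the projective completion of the vector bundle $(n-3)\ol(E_1)$ over $Z'$ is of class L. It has dimension $n$ and the same fundamental group as $Z$.
\end{proof}

Recall that a compact manifold containing a hypersurface with ample normal bundle is Moishezon; for surfaces this is Kodaira's projectivity criterion (see \cite{BHPV}). There is no such criterion in codimension two, however large the dimension. Indeed, a manifold of class L which is bimeromorphic to a K\"ahler manifold is rationally connected, and hence simply connected \cite{Cam}. So none of the manifolds of Corollary \ref{cor:group} with nontrivial fundamental group is bimeromorphic to a K\"ahler manifold.

Finally, we return to projective structures. The manifold $N$ carries a flat one on each copy of $\PP^n\setminus K$, but none on the whole of $N$. Such a structure would be flat, by \cite[Corollary 3.2]{Pan}. As $N$ is compact and simply connected, the developing map would then identify $N$ with $\PP^n$, and it would restrict to a projective transformation on each copy. This is impossible, because the two copies are disjoint. We do not know whether the phenomena of Theorem \ref{thm:curves} and, for $a+b\geq n$, of Corollary \ref{cor:Hartshorne} can occur on a manifold with a global projective structure.

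\end{document}
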